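\documentclass[reqno]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\begin{document}

\title{Energy and the second law for accelerating observers outside growing black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasi-local energy $E_g$ of M\"akel\"a and Major describes observers of fixed acceleration $g$ outside a black hole that grows infinitely slowly. Here the restriction to slow growth, and with it the timelike Killing field, is removed. For spherically symmetric infall at any rate, a hovering shell of such observers never loses area and obeys an exact first law with non-negative dissipation. The energy that crosses the shell equals the change in $E_g$ in BTZ spacetimes and strictly exceeds it in Schwarzschild spacetimes. For radiation, optimal upper and lower bounds are found. The laws extend to Kottler spacetimes up to a threshold in the acceleration, beyond which the area law fails.
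\end{abstract}

\maketitle

An energy in general relativity belongs to a family of observers, and much of its value lies in its relation to what they record. For a shell of constantly accelerating observers (CAOs) outside a black hole, Major \cite{major}, following M\"akel\"a \cite{makela}, defined
\begin{equation}\label{Eg}
E_g=\int \frac{dM}{V}.
\end{equation}
The integral runs through static black holes of mass $M$ at fixed proper acceleration $g$, and $V$ is the redshift factor at the shell. He evaluated $E_g$ in Ba\~nados--Teitelboim--Zanelli (BTZ), Schwarzschild and Kottler spacetimes, and defined an entropy $S_g$ by $dE_g=T_g\,dS_g$, where $T_g$ is the redshifted Hawking temperature. The construction relies on a timelike Killing field, so it describes only infinitely slow growth. The second law was left open.

This note treats growth at any rate, with full back-reaction. In four dimensions there are three main results. First, the area of the shell, and hence $S_g$, never decreases. Second, $E_g$ extends to an energy $\mathcal E$ of moving shells that obeys an exact first law with a dissipation term. Third, the change in $E_g$ is the greatest lower bound on the energy that the observers measure. Thus (\ref{Eg}) is the minimum cost of growing the black hole.

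The setting is a metric $h_{ab}dx^adx^b+r^2d\Omega_N^2$, with $N=1$ or $2$ and $G=1$. The shell follows a curve in the two-dimensional metric $h_{ab}$, with unit tangent $u^a$ and outward unit normal $n^a$. Constant acceleration $g>0$ means $\nabla_u u=gn$ and $\nabla_u n=gu$. A dot denotes the derivative with respect to proper time $\tau$. The observers can measure
\[
U=u^a\nabla_ar=\dot r,\qquad W=n^a\nabla_ar,\qquad q=T_{ab}u^an^b,\qquad p=T_{ab}n^an^b .
\]
Here $q$ is the inward energy flux and $p$ the radial pressure. For a static shell $W=V$. With $A$ the area of the shell, the energy $Q$ that crosses it accumulates at the rate $\dot Q=Aq$.

If $D_a$ is the derivative operator of $h_{ab}$, the radial Einstein equations are
\[
-\frac Nr D_aD_br+h_{ab}\left[\frac Nr D^2r-\frac{N(N-1)}{2r^2}\left(1-D_crD^cr\right)+\Lambda\right]=8\pi T_{ab}.
\]
Contracting with $u^an^b$ and with $n^an^b$ gives
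\begin{equation}\label{eom}
\dot W=gU-\frac{8\pi r}{N}q,\qquad
\dot U=gW-\frac{N-1}{2r}\left(1-W^2+U^2\right)+\frac{\Lambda r}{N}-\frac{8\pi r}{N}p .
\end{equation}

Two definitions are needed. A shell is \emph{hovering} if it exists for all $\tau$ and $(r,U,W)$ tends to the values for a static CAO outside a vacuum black hole as $\tau\to\mp\infty$. The initial and final radii are called $R_1$ and $R_2$. Matter is \emph{infalling} if, all along the shell,
\begin{equation}\label{infall}
0\le p\le q,\qquad Up\le Wq,\qquad Uq\le Wp .
\end{equation}
To interpret this, let $T^{ab}$ be a positive superposition of terms $k^ak^b$, with $k^a$ the momenta of massive or massless particles of any angular momentum. The first condition holds if the particles cross the shell inward, $k\cdot n\le0$. The second then holds if the shell is untrapped, $W>|U|$, because $Wu-Un$ is future timelike. The third holds if the particles also move toward smaller $r$, because $\nabla r=Wn-Uu$.

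The existence of hovering shells is not obvious. Already in Newtonian gravity the equation $\ddot r=g-M/r^2$ has an unstable equilibrium. An observer at rest sinks when mass is added, although the new equilibrium lies farther out. To reach it, the observer must be moving outward before the matter arrives. Appendix \ref{existence} gives conditions under which exactly one shell does this.

Several lines of earlier work bear on these results. Near the horizon $E_g$ reduces to the energy $gA/8\pi$ studied by M\"akel\"a \cite{makela,makelaBY} and by Frodden, Ghosh and Perez \cite{FGP}, again for slow processes. Equations (\ref{eom}) are of the type introduced by Misner and Sharp \cite{MS}. Balance laws of this kind on timelike surfaces appear in \cite{PT,BY,piazza,FY,JY}. Paithankar and Kolekar \cite{PK} integrated uniformly accelerated radial motion in vacuum, and Kolekar and Louko \cite{KL} found that an ingoing shock sends a static observer into the black hole. Selecting a surface by conditions in both the past and the future is familiar from the dynamical photon sphere \cite{koga}. Recent non-perturbative second laws concern marginally trapped or null horizons \cite{APS,koivisto}. I know of no earlier area law or energy inequality for CAOs at a finite distance from a dynamical black hole.

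Section \ref{btz} treats BTZ spacetimes, where the equations are linear. Section \ref{schw} contains the main argument, for Schwarzschild black holes. Section \ref{kottler} adds a cosmological constant.

\section{BTZ spacetimes}\label{btz}

Let $N=1$, $\Lambda=-1/\ell^2$ and $g>1/\ell$. With $A=2\pi r$, the first of equations (\ref{eom}) reads
\[
\dot Q=\frac{d}{d\tau}\,\frac{gr-W}{4}.
\]
The measured energy is therefore an exact differential, for any matter and any rate. A static shell has $W=r/(g\ell^2)$, so that
\[
\frac{gr-W}{4}=\frac{gr}{4}\left(1-\frac1{g^2\ell^2}\right).
\]
This is the energy $E_g$ of \cite{major} in the non-rotating case. Every hovering shell thus has $Q=E_g(R_2)-E_g(R_1)$.

For the area law, put $\omega=\sqrt{g^2-1/\ell^2}$ and $X_\pm=gW-r/\ell^2\pm\omega U$. Equations (\ref{eom}) become
\[
\dot X_\pm=\pm\omega X_\pm-8\pi r\,(gq\pm\omega p).
\]
For infalling matter $gq\pm\omega p\ge0$, since $\omega<g$. Hence $e^{-\omega\tau}X_+$ and $e^{\omega\tau}X_-$ are non-increasing. On a hovering shell the first vanishes at $\tau=+\infty$ and the second at $\tau=-\infty$. It follows that $X_-\le0\le X_+$, and so $U\ge0$. The entropy $S_g$ of \cite{major} is a positive multiple of $r$, so it never decreases.

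\section{Schwarzschild spacetimes}\label{schw}

Now let $N=2$ and $\Lambda=0$. Introduce the Misner--Sharp mass $m$ and three abbreviations,
\[
m=\frac r2\left(1-W^2+U^2\right),\qquad c=W-gr,\qquad s=4\pi rq,\qquad \sigma=4\pi rp .
\]
Equations (\ref{eom}) give
\begin{equation}\label{basic}
\dot c=-s,\qquad \dot Q=rs,\qquad \dot m=r(Ws-U\sigma),\qquad \dot U=gW-\frac m{r^2}-\sigma .
\end{equation}
So $dQ=-r\,dc$, which is no longer exact.

A static CAO at radius $R$ has $V^2=1-2M/R$ and $gV=M/R^2$. With $\beta=\sqrt{1+g^2R^2}$, the redshift, the mass and the value of $c$ are
\[
V(R)=\beta-gR,\qquad M(R)=gR^2V,\qquad C(R)=V-gR .
\]
Differentiation gives $C'=g^2R/\beta-2g<-g$ and
\begin{equation}\label{static}
M'=-RVC',\qquad E_g'=\frac{M'}{V}=-RC' .
\end{equation}
The second relation integrates to the energy of \cite{major},
\[
E_g(R)=gR^2-\frac{R\beta}{2}+\frac{\operatorname{arsinh}(gR)}{2g}.
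\]
Since $T_g=\hbar/(8\pi MV)$, the redshift cancels in $dE_g/T_g$, and $S_g(R)=4\pi M(R)^2/\hbar$. Contrary to a remark in \cite{major}, $S_g$ is thus the Bekenstein--Hawking entropy in four dimensions as well. In particular it increases with the radius of the shell.

The idea is to compare a moving shell with the static shell that has the same $c$. Write $c_i=C(R_i)$, $V_i=V(R_i)$ and $M_i=M(R_i)$. On a hovering shell with infalling matter, $c$ falls monotonically from $c_1$ to $c_2$. The equation $C(R)=c$ then defines a radius $R(\tau)$ that rises monotonically from $R_1$ to $R_2$. From now on $V$ and $M$ without an argument are evaluated at this radius. By (\ref{basic}) and (\ref{static}),
\begin{equation}\label{rates}
s=-C'\dot R,\qquad \frac{d}{d\tau}E_g(R)=Rs,\qquad \dot M=RVs .
\end{equation}
The departure from equilibrium is measured by
\[
x=r-R,\qquad \mu=m-M,
\]
both of which vanish as $\tau\to\pm\infty$. Note that $W=V+gx$. Set
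\[
B=V+gr=W+gR,\qquad \nu^2=g^2+\frac{2gV}{r},\qquad \nu>0 .
\]
The definition of $m$, the relation $V^2+2gRV=1$, and equations (\ref{basic}) and (\ref{rates}) yield three identities:
\begin{align}
U^2&=\nu^2x^2+\frac{2\mu}{r},\label{idA}\\
\dot\mu&=Bxs-rU\sigma,\label{idB}\\
B^2-r^2\nu^2&=V^2 .\label{idC}
\end{align}
Define the energy of the moving shell by
\begin{equation}\label{calE}
\mathcal E=E_g(R)+\frac{\mu}{B}.
\end{equation}
It depends only on the measurable quantities $g$, $r$, $U$ and $W$, and it equals $E_g$ in equilibrium. Below, $\Delta E_g=E_g(R_2)-E_g(R_1)$, and $Q$ without a dot is the total energy that crosses the shell.

\begin{theorem}\label{main}
For a hovering shell with infalling matter in a spherically symmetric spacetime with $\Lambda=0$, the following hold.
\begin{enumerate}
\item[(a)] $\mu\ge0$ and $U\ge0$. The area and the entropy $S_g(r)$ never decrease.
\item[(b)] $\dot Q=\dot{\mathcal E}+\mathcal D$ with $\mathcal D\ge0$. Consequently $Q\ge\Delta E_g$, with equality only if $q\equiv0$.
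\item[(c)] The excess is bounded by the peak power:
\[
Q-\Delta E_g\le\frac{\sup\dot Q}{g^2R_1^2}\,\Delta E_g .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose that $\mu<0$ on some maximal interval. Then $\mu\to0$ at both ends of the interval, whether these are finite or infinite. By (\ref{idA}) and (\ref{idC}), throughout the interval
\[
r|U|<r\nu|x|\le B|x| .
\]
So $x$ does not vanish there and has a fixed sign. Since $0\le\sigma\le s$, equation (\ref{idB}) shows that $\dot\mu$ is zero or has the sign of $x$. Thus $\mu$ is monotone on the interval, which is impossible. Hence $\mu\ge0$, and (\ref{idA}) gives
\begin{equation}\label{Ux}
|U|\ge\nu|x| .
\end{equation}
Now suppose that $U<0$ on some maximal interval. At both of its ends $x\to0$, by (\ref{Ux}) or by the definition of hovering. But in between $r$ strictly decreases while $R$ does not decrease, so $x$ strictly decreases. This contradiction gives $U\ge0$.

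(b) By (\ref{basic}) and (\ref{rates}), $\dot Q-dE_g(R)/d\tau=xs$. Equation (\ref{idB}) then gives
\[
\mathcal D:=\dot Q-\dot{\mathcal E}=\frac{rU\sigma}{B}+\frac{\mu\dot B}{B^2}.
\]
Since $B=c+gR+gr$, we have $\dot B=g(U+\dot R)-s$. Insert this, write $B=W+gR$ in the first term, and use (\ref{idA}). The result is
\begin{equation}\label{diss}
B^2\mathcal D=rU(W\sigma-Us)+gRrU\sigma+\left(r\nu^2x^2+\mu\right)s+g\mu\,(U+\dot R).
\end{equation}
Every term is non-negative by (a) and (\ref{infall}). Integration gives $Q\ge\Delta E_g$. If equality holds, then $\mathcal D\equiv0$, so $x=\mu=0$ on the open set where $s>0$. On that set $U=0$ by (\ref{idA}), and so $\dot R=U-\dot x=0$. By (\ref{rates}) the set is empty.

(c) At a maximum of $|x|$ we have $U=\dot R$. There (\ref{Ux}), $\nu\ge g$ and $|C'|\ge g$ give
\[
|x|\le\frac{\dot R}{g}\le\frac{s}{g^2}\le\frac{\sup\dot Q}{g^2R_1}.
\]
Also $\int s\,d\tau\le\Delta E_g/R_1$ by (\ref{rates}). The claim follows from $Q-\Delta E_g=\int xs\,d\tau$.
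\end{proof}

The proofs of (a) and (b) also apply to a shell that starts from rest at a regular center, where $(r,U,W)\to(0,0,1)$ and $R_1=0$. If such a shell ends up hovering outside a newly formed black hole, its observers measure $Q>E_g(R_2)$.

For radiation the optimal bounds on $Q$ can be found explicitly. Consider the Vaidya metric
\begin{equation}\label{vaidya}
ds^2=-\left(1-\frac{2m(v)}{r}\right)dv^2+2\,dv\,dr+r^2d\Omega_2^2,
\end{equation}
where $m$ is smooth and non-decreasing, with $m=M_1>0$ for $v\le0$ and $m=M_2>M_1$ for $v\ge v_0$. Define
\[
Z_*=\frac{M_2-M_1}{c_1-c_2},\qquad b=c_1+\frac{M_1}{Z_*},\qquad Y_*=b-\sqrt{b^2-1+2gZ_*}.
\]

\begin{theorem}\label{sharp}
For every $g>0$ the spacetime (\ref{vaidya}) contains exactly one hovering shell. The radiation is infalling, and
\begin{equation}\label{bounds}
\Delta E_g<Q\le Q_*:=\frac{M_2-M_1}{Y_*}.
\end{equation}
Neither bound can be improved. Slow accretion approaches the lower bound, and a short pulse approaches the upper one.
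\end{theorem}

\begin{proof}
Existence and uniqueness are proved in appendix \ref{existence}. In the metric (\ref{vaidya}),
\[
Y:=W-U=\frac{d\tau}{dv}>0,\qquad p=q=\frac{m'(v)}{4\pi r^2Y^2}.
\]
So (\ref{infall}) holds, Theorem \ref{main} applies, and $dQ=dm/Y$. For the upper bound it suffices to show that $Y\ge Y_*>0$.

Put $Z=rY$. Equations (\ref{basic}) give $\dot m=Zs$ and
\begin{equation}\label{Zdot}
2\dot Z=1-Y^2-2gZ=\left(V(r)-Y\right)\left(V(r)+Y+2gr\right).
\end{equation}
The function $RV(R)$ has derivative $V^2/\beta>0$, and $U\ge0$. So $Z-rV(r)$ would decrease on any interval where it was positive. As it starts from zero, it is never positive, and therefore $\dot Z\ge0$.

Next, for $i=1,2$,
\[
\frac{d}{d\tau}\left(c+\frac{m-M_i}{Z}\right)=-(m-M_i)\frac{\dot Z}{Z^2}.
\]
For $i=1$ the quantity in parentheses is non-increasing and starts at $c_1$. For $i=2$ it is non-decreasing and ends at $c_2$. In both cases it is at most $c_i$. Multiplying by $2Y$ and using $2WY=Y^2+1-2m/r$ gives
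\begin{equation}\label{quad}
Y^2-2(gr+c_i)Y+1-\frac{2M_i}{r}\le0 .
\end{equation}
By (\ref{idA}) the smaller root of this quadratic is
\[
Y_i(r)=gr+c_i-\nu_i|r-R_i|,\qquad \nu_i^2=g^2+\frac{2gV_i}{r}.
\]
Thus $Y\ge\max(Y_1,Y_2)$. We have
\[
\frac{d}{dr}\left[\nu_i(r-R_i)\right]=\frac{g^2+gV_i/r+gV_iR_i/r^2}{\nu_i}>g ,
\]
so on $[R_1,R_2]$ the function $Y_1$ strictly decreases and $Y_2$ strictly increases. At the left end, $Y_1(R_1)=V_1>V_2>Y_2(R_1)$. At the right end, the late-time limit of $Y\ge Y_1$ gives $Y_1(R_2)\le V_2=Y_2(R_2)$. The two graphs therefore cross at a single radius $r_*$, and their common value there is a lower bound for $Y$. This value is positive, because for $i=1$ the roots of (\ref{quad}) have positive sum and product.

At the crossing, (\ref{quad}) is an equality for both values of $i$. Subtracting the two equations gives $r_*Y=Z_*$, and then $Y^2-2bY+1-2gZ_*=0$. There $Y\le V_2\le V(r_*)$, so (\ref{Zdot}) shows that $Y^2\le1-2gZ_*$. This selects the smaller root, $Y_*$, and proves (\ref{bounds}).

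For the mass function $m(\epsilon v)$, the power $\dot Q=Y^{-2}\,dm/dv$ is uniformly $O(\epsilon)$. Theorem \ref{main}(c) then gives $Q\to\Delta E_g$ as $\epsilon\to0$. For the mass function $m(v/\epsilon)$, use
\[
\frac{dr}{dv}=\frac12\left(1-\frac{2m}r-Y^2\right),\qquad \frac{dY}{dv}=Y\left(\frac m{r^2}-gY\right).
\]
The right sides are bounded independently of $\epsilon$, so $(r,Y)$ changes by $O(\epsilon)$ during the pulse. The pulse begins with $Y=Y_1(r)$ and ends with $Y=Y_2(r)$. Hence $Y\to Y_*$ throughout the pulse, and $Q\to Q_*$.
\end{proof}

The gap between the bounds survives near the horizon. Let $g\to\infty$ at fixed masses, so that $R_i\to2M_i$ and $c_1-c_2\sim g(R_2-R_1)$. The inequality $Y_2(r_*)>0$ forces $r_*>R_2-V_2/g$. Since $Q_*=r_*(c_1-c_2)$ and $\Delta E_g\sim g(R_2^2-R_1^2)/2$,
\[
\frac{Q_*}{\Delta E_g}\longrightarrow\frac{2M_2}{M_1+M_2}.
\]
In a sudden process the near-horizon observers can therefore measure almost twice the quasi-static value $g\,\Delta A/8\pi$.

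\section{Kottler spacetimes}\label{kottler}

Write $\Lambda=3\lambda$, of either sign, and assume $g^2+\lambda>0$. For negative $\Lambda$ this is the same restriction as in section \ref{btz}. The mass is now $m=\frac r2(1-\lambda r^2-W^2+U^2)$. The only change in (\ref{basic}) is an extra term $+\lambda r$ in $\dot U$.

Static CAOs satisfy $V^2+2gRV=1-\Lambda R^2$. They exist for $\Lambda R^2<1$, with
\[
\beta=\sqrt{1+(g^2-\Lambda)R^2},\qquad V=\beta-gR,\qquad M=R^2(gV+\lambda R),\qquad C=V-gR .
\]
Differentiation gives
\begin{equation}\label{derivs}
V'=-\frac{gV+\Lambda R}{\beta},\qquad (RV)'=\frac{V^2-\Lambda R^2}{\beta},\qquad C'=\frac{(g^2-\Lambda)R}{\beta}-2g .
\end{equation}
Again $C'<0$. For $\Lambda\ge0$ this follows from $C'=V'-g$. For $\Lambda<0$ it follows from $(g^2-\Lambda)R/\beta<\sqrt{g^2-\Lambda}<2g$. Equations (\ref{static}) and (\ref{rates}) are unchanged, so $M(R)$ is positive and increasing.

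The entropy integral left open in \cite{major} can be done at once. Take $T_g=\hbar\kappa/(2\pi V)$, where $\kappa=(1-\Lambda r_H^2)/(2r_H)$ and $r_H$ is the horizon radius for the mass $M(R)$. Since $dM=\kappa r_H\,dr_H$, one finds $S_g=\pi r_H^2/\hbar$, which increases with $R$.

Identities (\ref{idA}) and (\ref{idB}) hold with the same $B$ and with
\[
\nu^2=g^2+\lambda+\frac{2(gV+\lambda R)}{r}>0 .
\]
Identity (\ref{idC}) is replaced by
\begin{equation}\label{idK}
B^2-r^2\nu^2=V^2-\lambda r(r+2R).
\end{equation}

\begin{theorem}\label{thmK}
Parts (a) and (b) of Theorem \ref{main} hold for $\Lambda\le0$. For $\Lambda>0$ they hold provided that $\Lambda R_2^2\le V_2^2$, or equivalently
\begin{equation}\label{threshold}
2\sqrt\Lambda\left(g+\sqrt\Lambda\right)R_2^2\le1 .
\end{equation}
This threshold is sharp for the area law. If a static shell has $\Lambda R^2>V^2$, there are arbitrarily weak pulses of ingoing radiation for which the hovering shell that starts at $R$ contracts for a time.
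\end{theorem}

\begin{proof}
The proof of (a) and (b) used (\ref{idC}) only through the inequality $r\nu\le B$. For $\Lambda\le0$ this follows from (\ref{idK}).

Let $\Lambda>0$ and $\Lambda R_2^2\le V_2^2$. By (\ref{derivs}), $V$ decreases and $RV$ increases on $[0,R_2]$. Whenever $r\le R_2$,
\[
\lambda r(r+2R)\le\Lambda R_2^2\le V_2^2\le V^2,
\]
and so $r\nu\le B$. It remains to show that $r$ never exceeds $R_2$. If $R_1=R_2$, then $s$, $\sigma$ and $\mu$ vanish identically, and the earlier proof does not need $r\nu\le B$. So assume $R_1<R_2$, and suppose that $r$ first reaches $R_2$ at a finite time $\tau_1$. Then $U(\tau_1)\ge0$.

We first show that $\mu(\tau_1)\ge0$. Otherwise, consider the maximal interval around $\tau_1$ on which $\mu<0$. By (\ref{idA}), $x$ has no zero there, and $x(\tau_1)\ge0$, so $x>0$. On the part of the interval before $\tau_1$ we have $r\nu\le B$, and (\ref{idB}) gives $\dot\mu\ge0$. This is impossible, since $\mu$ starts from zero.

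Put $\delta=c-c_2\ge0$. At $\tau_1$ we have $W=V_2+\delta$, and so
\[
U^2=\delta^2+\frac{2}{R_2}\left[R_2V_2\,\delta-(M_2-m)\right].
\]
The bracket is non-negative, because
\[
M_2-m\le M_2-M=\int_R^{R_2}\bar R\,V(\bar R)\,|C'(\bar R)|\,d\bar R\le R_2V_2\,\delta .
\]
Hence $U-\delta\ge0$ at $\tau_1$.

The infall conditions give $m\le M_2$, $c\ge c_2$ and $\sigma\le s$ at all times. Therefore
\[
\dot r\ge U-\delta,\qquad \frac{d}{d\tau}(U-\delta)\ge H(r):=g(gr+c_2)-\frac{M_2}{r^2}+\lambda r .
\]
The function $H$ is increasing and vanishes at $R_2$. By the comparison principle for cooperative differential inequalities, $r-R_2$ and $U-\delta$ stay non-negative after $\tau_1$. So $U\ge0$ after $\tau_1$. Since $r\to R_2$, it follows that $r=R_2$ from then on, and $r$ never exceeds $R_2$.

The failure of the area law beyond the threshold is shown in appendix \ref{pulse}.
\end{proof}

\section{Discussion}

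The energy of \cite{makela,major} was built from a sequence of static spacetimes. The results above give it a meaning when there is no Killing field. For hovering shells and infalling matter, subject to (\ref{threshold}) when $\Lambda>0$, the laws take the following form.
\begin{enumerate}
\item First law: $dQ=d\mathcal E+\mathcal D\,d\tau$. In BTZ spacetimes $\mathcal E=(gr-W)/4$ and $\mathcal D=0$. In four dimensions $\mathcal E$ and $\mathcal D$ are given by (\ref{calE}) and (\ref{diss}).
\item Second law: $dA\ge0$ and $dS_g\ge0$ at every instant.
\item Minimum energy: $Q\ge\Delta E_g$. Equality always holds in BTZ spacetimes. In Schwarzschild spacetimes it is approached, but never reached, as the accretion slows.
\end{enumerate}

The hypotheses limit the scope of these laws. A hovering shell anticipates the matter that will cross it, as the event horizon does. The infall condition cannot be replaced by a standard energy condition: the time reverse of the shell in Theorem \ref{sharp} contracts, in a spacetime that satisfies the dominant energy condition. For ingoing radiation (\ref{infall}) is automatic, while for other matter it must be checked on the shell. I have not determined whether $Q\ge\Delta E_g$ survives beyond the threshold (\ref{threshold}), and rotating black holes are not treated.

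\appendix

\section{Existence and uniqueness of hovering shells}\label{existence}

Use an advanced time $v$ and an affine parameter $\rho$ along the ingoing radial light rays, so that
\[
ds^2=-F(v,\rho)\,dv^2+2\,dv\,d\rho+r(v,\rho)^2d\Omega_2^2 .
\]
Let $\mathcal R$ be the region $v\in\mathbb R$, $0<r_{\rm in}\le r\le r_{\rm out}$. Assume that the metric is smooth near $\mathcal R$ and that $\partial_\rho r>0$. No assumption is made about the matter.

\begin{proposition}
Let $g^2+\lambda>0$, and suppose that:
\begin{enumerate}
\item[(i)] for $v\le0$ and for $v\ge v_0$ we have $\rho=r$ and $F=1-2M_i/r-\lambda r^2$, with positive masses $M_1$ and $M_2$ respectively;
\item[(ii)] the spheres $r=r_{\rm in}$ are trapped;
\item[(iii)] the spheres $r=r_{\rm out}$ are untrapped, and observers who stay on them have outward acceleration less than $g$.
\end{enumerate}
Then $\mathcal R$ contains a hovering shell. If $g^2>\frac12\partial_\rho^2F$ in $\mathcal R$, it contains only one.
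\end{proposition}

\begin{proof}
Let $Y=d\tau/dv$, and let a prime denote $d/dv$. The normalization of $u$ and the $v$ component of $\nabla_uu=gn$ give
\begin{equation}\label{vsys}
\rho'=\tfrac12\left(F-Y^2\right),\qquad Y'=Y\left(\tfrac12\partial_\rho F-gY\right).
\end{equation}
On a finite interval of $v$ within $\mathcal R$, the second equation bounds $Y$ above and then away from zero. Solutions therefore continue until they reach the boundary.

In each vacuum part, $F$ has a single zero $r_H$ between $r_{\rm in}$ and $r_{\rm out}$, with $\partial_\rho F>0$ there. The static acceleration diverges at $r_H$ and is less than $g$ at $r_{\rm out}$, so $r_H<R_i<r_{\rm out}$.

For each $r_0\in[r_{\rm in},r_{\rm out}]$ take, at $v=0$, the data
\[
r=r_0,\qquad W=gr_0+c_1,\qquad U=\nu\,(r_0-R_1),
\]
with $\nu$ evaluated at $R=R_1$. By (\ref{idA}) these satisfy $W^2-U^2=F$. They have $Y=W-U>0$, because $Y$ is positive at $R_1$ and could vanish only at $r_H$, where $W=-U>0$. Toward the past they obey $\dot r=\nu(r-R_1)$ and tend to the static shell at $R_1$.

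Toward the future, a solution that reaches $r_{\rm in}$ has $U<0$ there, by (ii). A solution that first reaches $r_{\rm out}$ has $U>0$. Indeed, if $U=0$ then (iii) gives $\dot U>0$, so the solution was outside just before. Both exits are thus transverse. The values of $r_0$ that lead to each exit form two disjoint, relatively open subsets of $[r_{\rm in},r_{\rm out}]$, each containing one endpoint. By connectedness, some solution stays in $\mathcal R$ for all $v$.

For $v\ge v_0$ this solution has constant $c$ and obeys
\[
\dot r^2=P(r):=(gr+c)^2-F(r),\qquad \ddot r=\tfrac12\,\partial_rP,\qquad \partial_r^2P=2\left(g^2+\lambda+\frac{2M_2}{r^3}\right)>0 .
\]
Its proper time is infinite. Otherwise $r$ and $U$ would converge with $Y\to0$, forcing $r\to r_H$, where (\ref{vsys}) makes $Y$ grow. A bounded motion in the strictly concave potential $-P/2$ that lasts forever tends to the maximum of the potential. So $U\to0$, and in the limit $W^2=F$, $gW=\frac12\partial_rF$ and $W\ge0$. As $F$ has no double zero, $W>0$. The limit is the static shell at $R_2$.

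For uniqueness, use the variables $\rho$ and $y=g\rho-Y$. In these variables (\ref{vsys}) has the Jacobian
\begin{equation}\label{jac}
\begin{pmatrix} h & Y\\ k & h\end{pmatrix},\qquad h=\tfrac12\partial_\rho F-gY,\qquad k=Y\left(g^2-\tfrac12\partial_\rho^2F\right)>0 .
\end{equation}
The difference $(\delta\rho,\delta y)$ of two hovering shells obeys the linear system in which this matrix is averaged over the segment joining them. Denoting averages by bars, the product $\Pi=\delta\rho\,\delta y$ satisfies
\[
\Pi'=2\bar h\,\Pi+\bar Y\,\delta y^2+\bar k\,\delta\rho^2\ \ge\ 2\bar h\,\Pi+2\sqrt{\bar Y\bar k}\;|\Pi| .
\]
As $v\to\pm\infty$, both $\Pi$ and $\bar h$ tend to zero, while $\bar Y$ and $\bar k$ have positive limits. If $\Pi$ were ever positive, it would stay positive and eventually increase. If it were ever negative, $|\Pi|$ would do the same toward the past. Both contradict $\Pi\to0$. So $\Pi\equiv0$, and the equation then gives $\delta\rho=\delta y=0$.
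\end{proof}

Given (i), (ii) and an untrapped outer boundary, the remaining conditions hold for all sufficiently large $g$, by compactness. In the Vaidya metric (\ref{vaidya}) they hold for every $g>0$. There $\rho=r$ and $\partial_r^2F<0$, any $r_{\rm in}<2M_1$ will do, and the acceleration at fixed radius,
\[
F^{-1/2}\left(\frac m{r^2}+\frac{m'}{rF}\right),
\]
tends to zero uniformly in $v$ as $r\to\infty$. Any two hovering shells lie in a common region $\mathcal R$, so the shell is unique in the whole spacetime.

\section{Weak pulses in Kottler spacetimes}\label{pulse}

Take $\rho=r$ and $F=1-2m(v)/r-\lambda r^2$, with $m=M(R)+\epsilon\chi(v)$. Here $\chi$ is smooth and rises monotonically from $0$ at $v\le0$ to $1$ at $v\ge v_0$. By (\ref{jac}), the static shell is a saddle point of (\ref{vsys}) with eigenvalues $\pm V\omega$, where now
\[
\omega^2=g^2-\tfrac12\partial_r^2F=g^2+\Lambda+\frac{2gV}{R}.
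\]
By the implicit function theorem, it persists for small $\epsilon$ as a bounded solution that depends smoothly on $\epsilon$. This solution stays near a saddle of an autonomous system at early and at late times, so it is hovering.

Its first-order variation is the bounded solution of
\[
\delta r'=V\delta y-\frac{\chi}{R},\qquad \delta y'=V\omega^2\delta r-\frac{\beta\chi}{R^2}.
\]
The combinations $\zeta_\pm=\omega\,\delta r\pm\delta y$ obey
\[
\zeta_\pm'=\pm V\omega\,\zeta_\pm-\frac{\omega R\pm\beta}{R^2}\,\chi .
\]
For $v\ge v_0$, boundedness makes $\zeta_+$ constant. Therefore
\[
2\omega\,\delta r'=\zeta_-'=-\frac{\omega R-\beta}{R^2}\int_0^{v_0}e^{-V\omega(v-\bar v)}\chi'(\bar v)\,d\bar v .
\]
Finally, $\omega^2R^2-\beta^2=\Lambda R^2-V^2$. When this is positive, $\delta r'<0$ at $v=v_0$. For all sufficiently small $\epsilon>0$ the shell is then contracting as the pulse ends, which completes the proof of Theorem \ref{thmK}.

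\end{document}
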